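\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Reed's $\omega$, $\Delta$, $\chi$ conjecture and its local strengthening for graphs with $\chi=\Delta=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph with $\chi=\Delta$, Reed's $\omega$, $\Delta$, $\chi$ conjecture predicts a clique of size $\Delta-2$. This is trivial for $\Delta\leq 4$, and for $\Delta\geq 9$ it follows from the recent proofs of the Borodin--Kostochka conjecture. We settle the case $\Delta=7$ by proving that every $K_5$-free graph of maximum degree seven is $6$-colourable. Hence Reed's conjecture holds for every graph of maximum degree seven that contains a triangle. Our proof also gives King's local strengthening, which is therefore true for every graph with $\chi\geq\Delta$ and $\Delta\notin\{5,6,8\}$.
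\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\Delta(G)$, $\omega(G)$ and $\chi(G)$ for the maximum degree, clique number and chromatic number of $G$. For a vertex $v$ we write $d(v)$ for its degree and $\omega(v)$ for the maximum size of a clique through $v$. Reed proposed that $\chi$ never exceeds the rounded average of its two elementary bounds.

\begin{conjecture}[Reed \cite{reed}]\label{con:reed}
Every graph $G$ satisfies $\chi(G)\leq\lceil\frac12(\Delta(G)+1+\omega(G))\rceil$.
\end{conjecture}

King asked for the degree and the clique to be found at a single vertex. Put
$$\gamma_l(G)=\max_{v\in V(G)}\left\lceil\tfrac12(d(v)+1+\omega(v))\right\rceil.$$

\begin{conjecture}[King \cite{king}]\label{con:local}
Every graph $G$ satisfies $\chi(G)\leq\gamma_l(G)$.
\end{conjecture}

Conjecture \ref{con:reed} is known for claw-free graphs \cite{kingreed}. Chudnovsky, King, Plumettaz and Seymour \cite{ckps} proved Conjecture \ref{con:local} for quasi-line graphs. For arbitrary graphs, most work concerns bounds of the form $\chi\leq\lceil(1-\varepsilon)(\Delta+1)+\varepsilon\omega\rceil$. Hurley, de Joannis de Verclos and Kang \cite{hjk} reached $\varepsilon=0.119$ for large $\Delta$. Very recently Murff and Arsiwalla \cite{ma} reached $\varepsilon=\frac14$ for every $\Delta$, and in local form.

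Brooks' theorem \cite{brooks} proves both conjectures when $\chi=\Delta+1$. The next case is $\chi=\Delta$, where Conjecture \ref{con:reed} says that $\omega\geq\Delta-2$. In 1977 Borodin and Kostochka \cite{bk} proved $\omega\geq\lceil\Delta/2\rceil$ for $\chi=\Delta\geq 7$, and Cranston and Rabern \cite{cr} later proved $\omega\geq\Delta-3$ for $\chi=\Delta\geq 13$. The case $\Delta\geq 9$ is now covered by the solution of the Borodin--Kostochka conjecture.

\begin{theorem}[Wang \cite{wang}; Rabern and Vlessis \cite{rv}]\label{thm:bk}
If $\Delta(G)\geq 9$ then $\chi(G)\leq\max\{\omega(G),\Delta(G)-1\}$.
\end{theorem}

The threshold nine is sharp, and the degrees $5\leq\Delta\leq 8$ remain. For $\Delta=7$ the theorem of Borodin and Kostochka gives a $K_4$, whereas Reed's conjecture asks for a $K_5$. We close this gap, with no restriction on the structure of the graph.

\begin{theorem}\label{thm:main}
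If $\Delta(G)\leq 7$ and $\gamma_l(G)\leq 6$, then $\chi(G)\leq 6$.
\end{theorem}

\begin{corollary}\label{cor:main}\mbox{}
\begin{enumerate}
\item[(a)] Every $K_5$-free graph with $\Delta\leq 7$ is $6$-colourable.
\item[(b)] Conjecture \ref{con:reed} holds if $\Delta=7$ and $\omega\geq 3$, and if $\Delta=8$ and $\omega=4$.
\item[(c)] Conjecture \ref{con:local} holds for every graph with $\chi\geq\Delta$ and $\Delta\notin\{5,6,8\}$.
\end{enumerate}
\end{corollary}

Part (a) is best possible, since the join of two $5$-cycles is $7$-regular, $K_5$-free and $6$-chromatic. These results fall well short of the full conjectures. They dispose of one of the four remaining degrees in the first case beyond Brooks' theorem.

The closest earlier work is that of Murff and Arsiwalla \cite{ma}, and we rely on their method, which descends from the partitions of Mozhan \cite{mozhan}. They move an uncoloured vertex around the graph, record one colouring for each position it reaches, and count incidences between positions and odd cycles. For $\Delta=7$ and $\omega=4$ their count handles triangles, but fails on longer odd cycles whose vertices have been thickened into cliques. Accordingly their Theorem 5.4 gives six colours here only under an extra assumption on how vertices attach to cliques. Section \ref{sec:reduce} reproves the part of their method that we need. Our contribution is to record the colourings in a particular order, and to show in Section \ref{sec:exclude} that the thickened cycles cannot then occur.

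We identify a set of vertices with the subgraph it induces, and write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$.

\section{Reducing the theorem to a thickened odd cycle}\label{sec:reduce}

Suppose that Theorem \ref{thm:main} is false, and let $G$ be a counterexample with as few vertices as possible. The hypotheses pass to induced subgraphs, so $G-v$ is $6$-colourable for every $v$. Hence every vertex has degree six or seven. Since $\gamma_l(G)\leq 6$,
\begin{equation}\label{eq:cliques}
\omega(v)\leq 5\ \text{ if } d(v)=6,\qquad\qquad \omega(v)\leq 4\ \text{ if } d(v)=7.
\end{equation}

A {\em state} consists of a vertex $v$, called the {\em hole}, and a proper colouring of $G-v$ with colours $1,\ldots,6$. We group the colours into the {\em pairs} $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. For a pair $p$, the {\em $p$-part} of a state is the set of vertices whose colour is in $p$. To {\em flip} a component of a part is to interchange its two colours.

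No sequence of flips can make a colour available at the hole, since $G$ is not $6$-colourable. Therefore:
\begin{equation}\label{eq:blocked}
\text{in each part of a state, some component contains two neighbours of the hole.}
\end{equation}
A pair, or its part, is {\em tight} if the hole has exactly two neighbours in that part, and {\em loose} otherwise. A hole of degree six has three tight parts. A hole of degree seven has two tight parts and one loose part, in which it has exactly three neighbours. So a hole $v$ has exactly $9-d(v)$ tight parts.

A state is {\em optimal} if it minimizes the number of vertices with an even colour and, subject to this, the number of edges with both ends in the same part. A {\em cell} is a component of a part that is a path on an even number of vertices. Flipping a cell preserves optimality.

The first two lemmas are Lemmas 3.1 and 3.2 of \cite{ma}, specialized to pairs.

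\begin{lemma}\label{lem:pass}
Let $X$ be a tight part of an optimal state with hole $v$. Then the component $W$ of $X+v$ containing $v$ is an odd cycle. For each $a\in W$ there is an optimal state with hole $a$ in which $X$ is replaced by $(X+v)-a$ and no colour outside $W$ has changed.
\end{lemma}

\begin{proof}
Put $J=X+v$, and let $x$ be a neighbour of $v$ in $X$. No other neighbour of $v$ has the colour of $x$, so we may give this colour to $v$ and make $x$ the hole. The number of vertices of each colour is unchanged, and the number of edges inside parts changes by $2-d_J(x)$. Optimality gives $d_J(x)\leq 2$, and (\ref{eq:blocked}) gives $d_J(x)\geq 2$. So the new state is optimal, and $J-x$ is a tight part of it.

Repeating this step, we can move the hole to any vertex of $W$, and every vertex of $W$ has degree two in $J$. Thus $W$ is a cycle. If it were even then $J$ would be bipartite and $G$ would be $6$-colourable.
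\end{proof}

In the situation of Lemma \ref{lem:pass}, the set $W-v$ is a cell, and its two ends are the neighbours of $v$ in $X$. We call it a {\em target} of the state, and we call the change of state {\em passing the hole} from $v$ to $a$. Passing the hole replaces the cell $W-v$ by the cell $W-a$ and leaves every other component of every part as it was.

\begin{lemma}\label{lem:transfer}
In an optimal state, let $y$ belong to a cell, and let $X$ be a part not containing $y$. If all neighbours of $y$ in $X$ belong to cells, then some cell of $X$ contains two of them.
\end{lemma}

\begin{proof}
Otherwise we can flip cells so that $y$ and all its neighbours in $X$ have even colours. Giving $y$ the odd colour of $X$ then reduces the number of vertices with an even colour, a contradiction.
\end{proof}

We now build a set $R$ of vertices, an optimal state $s(y)$ with hole $y$ for each $y\in R$, and a family of odd cycles called {\em rings}. We call $s(y)$ the {\em record} of $y$. Start with any optimal state, say with hole $v_0$, and take it as $s(v_0)$. Put $R=\{v_0\}$, and place the {\em batch} $\{v_0\}$ in a queue.

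We process the batches one at a time, finishing each before beginning the next. To process a batch, consider in turn each vertex $y$ in it and each target $C$ of $s(y)$. If $C\cap R=\emptyset$, do the following.
\begin{itemize}
\item Create the ring $W=C+y$. Its {\em base} is $b(W)=y$, and $p(W)$ denotes the pair used on $C$.
\item For each $a\in C$, obtain $s(a)$ from $s(y)$ by passing the hole to $a$, and add $a$ to $R$.
\item Append $C=W-b(W)$ to the queue as a new batch.
\end{itemize}
Since $G$ is finite, the queue eventually empties.

\begin{lemma}\label{lem:records}
At every stage the sets $W-b(W)$ partition $R-v_0$. Moreover, for each $z\in R$ and each ring $W$ there is a vertex $g_z(W)\in W$, which never changes once defined, such that the following hold.
\begin{enumerate}
\item[(a)] The set $W-g_z(W)$ is a cell in the $p(W)$-part of $s(z)$. As $W$ varies, these cells partition $R-z$. Every other component of a part of $s(z)$ is a component of the same part in every record.
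\item[(b)] If $z\in W$ then $g_z(W)=z$. If $W'$ is a ring other than $W$, then $g_z(W)$ is the same for all $z\in W'$.
\item[(c)] If $z\notin W-b(W)$ enters $R$ before we begin to process the batch $W-b(W)$, then $g_z(W)=b(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of rings. Suppose we create $W=C+y$. Since $C$ avoids $R$, it is a cell of every existing record, by (a). So we may set $g_z(W)=y$ for every $z$ already in $R$. For $a\in C$, set $g_a(W)=a$, and set $g_a(W')=g_y(W')$ for every older ring $W'$. The state $s(a)$ is obtained from $s(y)$ by replacing the cell $C$ with $C-a+y$. Hence the first assertion, (a) and (b) are preserved.

Part (c) is immediate if $z$ entered $R$ before $W$ was created. Otherwise $z$ inherits $g_z(W)$ from a vertex in a batch processed before $W-b(W)$, and (c) follows by induction.
\end{proof}

From now on the construction is complete. For a ring $W$, let $L(W)$ be the set of $y\in R$ such that $W-g_y(W)$ is a target of $s(y)$. Note that $W\subseteq L(W)$. Every target of every record meets $R$, and so has the form $W-g_y(W)$. Therefore
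\begin{equation}\label{eq:rows}
\text{each $y\in R$ belongs to exactly $9-d(y)$ of the sets $L(W)$.}
\end{equation}

Given a ring $W$, list its vertices in cyclic order as $a_0,\ldots,a_{h-1}$, where $a_0=b(W)$ and indices are read modulo $h$. We call the vertices of $L(W)\setminus W$ {\em twins}, and put
$$T_i=\{y\in L(W)\setminus W: g_y(W)=a_i\}.$$
The next lemma, which is contained in Section 4 of \cite{ma}, shows that $L(W)$ is a thickening of the cycle $W$.

\begin{lemma}\label{lem:twins}
Let $W$ be a ring, let $p=p(W)$, and let $y\in T_i$.
\begin{enumerate}
\item[(a)] Let $z\in R-y$. In $s(z)$, the vertex $y$ lies in a cell outside the $p$-part. Each component of the $p$-part other than $W-g_z(W)$ contains at most one neighbour of $y$, and is a cell if it contains one.
\item[(b)] The neighbours of $y$ in $W$ are $a_{i-1}$, $a_i$ and $a_{i+1}$.
\item[(c)] The vertex $y$ is adjacent to every other vertex of $T_{i-1}\cup T_i\cup T_{i+1}$.
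\end{enumerate}
\end{lemma}

\begin{proof}
In $s(y)$, the only neighbours of $y$ in the $p$-part are the ends $a_{i-1}$ and $a_{i+1}$ of the target $W-a_i$.

Consider $s(z)$. By Lemma \ref{lem:records}(a), the vertex $y$ lies in a cell. It has a neighbour in the component $W-g_z(W)$ without belonging to it, so it lies outside the $p$-part. Let $K$ be another component of the $p$-part containing a neighbour of $y$. Then $K$ is not a component of the $p$-part of $s(y)$, so $K=W'-g_z(W')$ for a ring $W'\neq W$ with $p(W')=p$. As $y$ has no neighbour in $W'-g_y(W')$, its only neighbour in $K$ is $g_y(W')$. This proves (a).

By (a) and Lemma \ref{lem:transfer}, the vertex $y$ has at least two neighbours in $W-g_z(W)$. Taking $z=a_{i+1}$ shows that $y$ is adjacent to $a_i$, which proves (b).

Finally let $z\neq y$ belong to $T_{i-1}\cup T_i\cup T_{i+1}$. By (b), the target $W-g_z(W)$ of $s(z)$ contains exactly two neighbours of $y$. Pass the hole from $z$ to one of them. No other component changes, so by Lemma \ref{lem:transfer} the new cell must again contain two neighbours of $y$. Its only new vertex is $z$, so $y$ is adjacent to $z$.
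\end{proof}

\begin{lemma}\label{lem:count}
There is a ring of length $h\geq 5$ with at least $h-1$ twins.
\end{lemma}

\begin{proof}
For $X\subseteq R$ put $m(X)=\sum_{y\in X}1/(9-d(y))$. By (\ref{eq:rows}) and Lemma \ref{lem:records},
$$\sum_W m(L(W))=|R|=1+\sum_W(|W|-1).$$
So some ring $W$, say of length $h$, has $m(L(W))>h-1$.

By (\ref{eq:cliques}), every clique $K\subseteq R$ has $m(K)\leq\max\{\frac42,\frac53\}=2$. If $h=3$ then $L(W)$ is a clique by Lemma \ref{lem:twins}, a contradiction. Thus $h\geq 5$. Each vertex contributes at most $\frac12$ to $m$, so $|L(W)|\geq 2h-1$.
\end{proof}

\section{Excluding the thickened odd cycle}\label{sec:exclude}

Fix a ring $W$ as in Lemma \ref{lem:count}, and put $p=p(W)$ and $t_i=|T_i|$. The records $s(a_0),\ldots,s(a_{h-1})$ agree outside $W$. So there are fixed sets $U$, $P$ and $Q$ such that $s(a_i)$ has $p$-part $U\cup(W-a_i)$, and its other two parts are $P$ and $Q$. We say that $P$ is tight or loose {\em at $a_i$} according to its status in $s(a_i)$, and likewise for $Q$. At each $a_i$ at least one of $P$ and $Q$ is tight. By Lemma \ref{lem:twins}(a), every twin lies in a cell of $P$ or of $Q$.

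Our aim is a parity contradiction. Twins with consecutive indices will alternate between $P$ and $Q$, while twins on the two sides of an index with no twin will lie in the same part.

\subsection{Passing the hole to a twin}

\begin{lemma}\label{lem:alternate}
A twin in $T_i$ and a twin in $T_{i+1}$ lie in different parts.
\end{lemma}

\begin{proof}
Let the twins be $y$ and $y'$. They are adjacent, so if they lie in the same part then they lie in the same cell of $s(a_0)$. By Lemma \ref{lem:records}(a), this cell is contained in a ring $W'\neq W$. Then Lemma \ref{lem:records}(b) gives $a_i=g_y(W)=g_{y'}(W)=a_{i+1}$, which is false.
\end{proof}

Call a twin {\em attached} if it has a neighbour in $U$. Suppose that an attached twin $y\in T_i$ is the hole of a state whose $p$-part is $U\cup(W-a_j)$, where $j\in\{i-1,i,i+1\}$. Then $y$ has at least three neighbours in the $p$-part. Consequently
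\begin{equation}\label{eq:attached}
d(y)=7,\text{ and both of the other parts of this state are tight.}
\end{equation}

The next lemma is stated for $P$, and holds equally for $Q$.

\begin{lemma}\label{lem:skew}
Let $y\in T_i$ and $\epsilon\in\{1,-1\}$.
\begin{enumerate}
\item[(a)] If some optimal state has hole $y$ and $p$-part $U\cup(W-a_{i+\epsilon})$, then $y$ is attached.
\item[(b)] Suppose that $y\in P$ and that $P$ is tight at $a_{i+\epsilon}$. Then $y$ is attached and has degree seven. Moreover, $a_{i-\epsilon}$ has two neighbours in one component of $P-y+a_{i+\epsilon}$, and $P$ is loose at $a_{i-\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is not attached in (a), then its only neighbours in the $p$-part are $a_i$ and $a_{i-\epsilon}$, so $p$ is tight. But $a_{i-\epsilon}$ is adjacent to $y$, $a_i$ and $a_{i-2\epsilon}$, and $a_{i-2\epsilon}\neq a_{i+\epsilon}$ since $h\geq 5$. This contradicts Lemma \ref{lem:pass}.

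In (b), the vertex $y$ is a neighbour of $a_{i+\epsilon}$ in a tight part, so it belongs to a target of $s(a_{i+\epsilon})$. Pass the hole to $y$. Then (a) and (\ref{eq:attached}) show that $y$ is attached and has degree seven.

Now uncolour $a_{i-\epsilon}$. The neighbours of $y$ remaining in the $p$-part are $a_i$ and vertices of $U$. By Lemma \ref{lem:twins}(a) they lie in distinct components, so after some flips we can give $y$ a colour from $p$. We obtain a state with hole $a_{i-\epsilon}$ in which $P-y+a_{i+\epsilon}$ is a part. By (\ref{eq:blocked}), the hole has two neighbours in one component of this part. Neither is $a_{i+\epsilon}$, because $W$ is an induced cycle of length at least five. Together with $y$, they give $a_{i-\epsilon}$ three neighbours in $P$.
\end{proof}

\begin{lemma}\label{lem:two}
For every $i$ we have $t_i+t_{i+1}\leq 2$.
\end{lemma}

\begin{proof}
Otherwise $T_i\cup T_{i+1}\cup\{a_i,a_{i+1}\}$ is a clique of size at least five, so by (\ref{eq:cliques}) all its vertices have degree six. In particular $P$ and $Q$ are tight at both $a_i$ and $a_{i+1}$. Lemma \ref{lem:skew}(b) then shows that each twin in this clique has degree seven, a contradiction.
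\end{proof}

\subsection{Twins away from the base}

This is where we use the order in which the records were made.

\begin{lemma}\label{lem:order}
Let $y\in T_i$, where $i\neq 0$.
\begin{enumerate}
\item[(a)] If $y$ belongs to a target of $s(a_j)$ for some $j$, then $y$ is not attached.
\item[(b)] The part containing $y$ is loose at both $a_{i-1}$ and $a_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y$ belongs to a target of $s(a_j)$. Then $y$ is in $R$ once the batch containing $a_j$ has been processed. This batch is $W-a_0$ or, if $j=0$, an earlier one. On the other hand $g_y(W)\neq a_0$, so by Lemma \ref{lem:records}(c) the vertex $y$ is not in $R$ when we begin to process $W-a_0$. Hence $y$ enters $R$ while we process $W-a_0$.

It follows that $s(y)$ is obtained from some $s(a_k)$ by passing the hole within $P$ or $Q$. So the $p$-part of $s(y)$ contains $U$. Since $y\in L(W)$, its only neighbours in this part lie in $W$. This proves (a).

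If (b) fails then $y$ belongs to a target of $s(a_{i-1})$ or $s(a_{i+1})$. Then $y$ is attached by Lemma \ref{lem:skew}(b), contrary to (a).
\end{proof}

\subsection{Twins of the base}

A twin in $T_0$ may have been recorded at any time, so Lemma \ref{lem:order} says nothing about it. We recover the conclusion of Lemma \ref{lem:order}(b) in the two cases that we need.

\begin{lemma}\label{lem:baseone}
Let $\epsilon\in\{1,-1\}$, let $y\in T_0$, and suppose that $T_{-\epsilon}\neq\emptyset$. Then the part containing $y$ is loose at $a_\epsilon$.
\end{lemma}

\begin{proof}
Take $y'\in T_{-\epsilon}$. By Lemma \ref{lem:alternate} we may assume that $y\in P$ and $y'\in Q$. Suppose that $P$ is tight at $a_\epsilon$. By Lemma \ref{lem:skew}(b), the twin $y$ is attached and $P$ is loose at $a_{-\epsilon}$. So $Q$ is tight at $a_{-\epsilon}$, and $y'$ belongs to a target of $s(a_{-\epsilon})$. By Lemma \ref{lem:order}(a), the twin $y'$ is not attached.

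By Lemma \ref{lem:order}(b), the part $Q$ is loose at $a_0$, so $P$ is tight at $a_0$. Starting from $s(a_0)$, pass the hole to $y$. By (\ref{eq:attached}) the part $Q$ is now tight, so we can pass the hole on to the neighbour $y'$ of $y$. The $p$-part is still $U\cup(W-a_0)$, so $y'$ is attached by Lemma \ref{lem:skew}(a). This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:basetwo}
If $t_0=2$, then the two vertices of $T_0$ lie in the same part, and this part is loose at both $a_{-1}$ and $a_1$.
\end{lemma}

\begin{proof}
Let $T_0=\{y,y'\}$, and suppose first that $y\in P$ and $y'\in Q$. We may assume that $P$ is tight at $a_1$. By Lemma \ref{lem:skew}(b), the part $P$ is loose at $a_{-1}$, so $Q$ is tight at $a_{-1}$. By the same lemma, both $y$ and $y'$ are attached and have degree seven. The situation is now symmetric under interchanging $(P,y,a_1)$ with $(Q,y',a_{-1})$, so we may assume that $P$ is tight at $a_0$.

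Let $C$ be the cell of $P$ containing $y$. It is a target of both $s(a_0)$ and $s(a_1)$. Thus $y$ is one end of $C$, and the other end $r$ is adjacent to $a_0$ and $a_1$.

Starting from $s(a_{-1})$, pass the hole to $y'$. By (\ref{eq:attached}) the part $P$ is now tight. Since $y'$ is adjacent to $y$, its target in $P$ is $C$. Hence $y'$ is adjacent to $r$.

Next, starting from $s(a_1)$, pass the hole to $y$. By (\ref{eq:attached}) the part $Q$ is tight, so we can pass the hole on to $y'$. By (\ref{eq:attached}) again, the part $P-y+a_1$ is now tight. The neighbours $a_1$ and $r$ of $y'$ are therefore the two ends of the cell $C-y+a_1$. They are adjacent, so this cell has only two vertices. Thus $C=\{y,r\}$, and $y$ is adjacent to $r$. Now $\{a_0,a_1,y,y',r\}$ is a clique of size five containing a vertex of degree seven, contrary to (\ref{eq:cliques}).

So we may assume that $y,y'\in P$. Suppose that $P$ is tight at $a_\epsilon$, where $\epsilon\in\{1,-1\}$. The adjacent vertices $y$ and $y'$ are then the ends of the target, so $\{y,y'\}$ is a component of $P$, and $\{y',a_\epsilon\}$ is a component of $P-y+a_\epsilon$. Apart from $y$ and $y'$, the vertex $a_{-\epsilon}$ has at most one neighbour in $P$, and it is not adjacent to $a_\epsilon$. So no component of $P-y+a_\epsilon$ contains two neighbours of $a_{-\epsilon}$. This contradicts Lemma \ref{lem:skew}(b).
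\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the cyclic sequence $t_0,\ldots,t_{h-1}$. Its length $h\geq 5$ is odd, its sum is at least $h-1$, and any two consecutive terms have sum at most two. If no term is zero then every term is one. By Lemma \ref{lem:alternate} the twins then alternate between $P$ and $Q$ around an odd cycle, which is impossible.

So some term is zero. Every maximal run of nonzero terms is either a single $2$ or a run of $1$'s. Let $n_0$ be the number of $0$'s, let $n_2$ be the number of $2$'s, and let $\rho$ be the number of runs of $1$'s. The sum of the sequence is $h-n_0+n_2$, and every run is followed by a $0$. Hence
$$n_2+\rho\ \leq\ n_0\ \leq\ n_2+1.$$
This leaves two possibilities.
\begin{itemize}
\item[Case 1.] $\rho=0$. Then $h=n_0+n_2$ is odd, so $n_0=n_2+1$ and $n_2\geq 2$. The sequence therefore contains consecutive terms $2,0,2$.
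\item[Case 2.] $\rho=1$. Then $n_0=n_2+1$, and every run is followed by exactly one $0$. The run of $1$'s has length $h-2n_2-1$, which is even.
\end{itemize}

We claim that in both cases
\begin{equation}\label{eq:link}
\text{if $t_i=0$, then every twin in $T_{i-1}\cup T_{i+1}$ lies in the part that is loose at $a_i$.}
\end{equation}
For twins outside $T_0$ this is Lemma \ref{lem:order}(b). For twins in $T_0$ it is Lemma \ref{lem:basetwo} if $t_0=2$. If $t_0=1$ and $t_\epsilon=0$, then $t_{-\epsilon}=1$ because the run of $1$'s has even length, so Lemma \ref{lem:baseone} applies. This proves (\ref{eq:link}).

The vertex $a_i$ has only three neighbours in its loose part, so by (\ref{eq:link}) the terms $2,0,2$ cannot occur consecutively. This excludes Case 1, and shows that $n_2\leq 1$ in Case 2. Let $y$ and $y'$ be the twins at the two ends of the run of $1$'s. The run has even length, so by Lemma \ref{lem:alternate} they lie in different parts.

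If $n_2=0$, then a single $0$ separates the two ends of the run, and (\ref{eq:link}) puts $y$ and $y'$ in the same part. If $n_2=1$, then the two ends are separated by the terms $0,2,0$. Applying (\ref{eq:link}) at both zeros puts $y$ and $y'$ in the same part as the two twins between them. Either way we have a contradiction, so the counterexample $G$ does not exist.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\Delta\leq 7$ and $\omega\leq 4$ then $\gamma_l\leq 6$, so (a) follows from Theorem \ref{thm:main}.

For (b), let $\Delta=7$. If $\omega\in\{3,4\}$ then Reed's bound is six, and (a) applies. If $\omega\geq 5$ then Reed's bound is at least $\max\{7,\omega\}$, and Brooks' theorem applies. If $\Delta=8$ and $\omega=4$ then Reed's bound is seven. Use one colour on a maximal stable set, and apply (a) to the rest of the graph, which has maximum degree at most seven.

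For (c), suppose first that $\chi=\Delta+1$. By Brooks' theorem, either the graph contains $K_{\Delta+1}$, or $\Delta=2$ and it contains an odd cycle. In both cases $\gamma_l\geq\Delta+1$. So let $\chi=\Delta$, which implies $\Delta\geq 2$. If $\Delta\leq 4$, then a vertex of maximum degree gives $\gamma_l\geq\lceil\frac12(\Delta+3)\rceil\geq\Delta$. If $\Delta=7$, then $\gamma_l\geq 7$ by Theorem \ref{thm:main}. If $\Delta\geq 9$, then the graph contains $K_\Delta$ by Theorem \ref{thm:bk}, and again $\gamma_l\geq\Delta$.
\end{proof}

\noindent{\bf Remark: }We have not settled the case $\chi=\Delta$ for $\Delta\in\{5,6,8\}$. When $\Delta\in\{6,8\}$ the number of colours is odd, so one colour cannot be paired, and Lemma \ref{lem:transfer} has no analogue for it. When $\Delta=5$ a hole may have only one tight part, and then the count in Lemma \ref{lem:count} does not force any twins. Settling these three degrees would extend Brooks' theorem to the whole of the case $\chi\geq\Delta$ of Reed's conjecture.

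\end{document}
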